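\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\bT}{{\bf T}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bA}{{\bf A}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\qbin}[2]{\binom{#1}{#2}_{\!p}}

\title{\bf $Q$-operators in the six-vertex model:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mangazeev constructed an integral $Q$-operator with a factorized kernel for the
six-vertex model at arbitrary complex spin and horizontal field, and related it
to the $Q$-operator defined by a $q$-oscillator trace. We give a short complete
proof of these results. The $TQ$-relation and one initial value express the
factorized operator as a polynomial in transfer matrices, so its commutativity
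needs no further identity. The relation between the two constructions is a
shift of the summation variables in the trace. All the summations involved
follow from the $q$-binomial theorem.
\end{abstract}

\section{Introduction}

In \cite{M2} Mangazeev represented the $Q$-operator of the XXZ chain with
complex spin by an integral operator $\bQ(\lam)$ acting on polynomials. His
main result is that $\bQ(\lam)$ solves Baxter's $TQ$-relation, that it commutes
with itself and with the transfer matrix at all values of the spectral
parameters, and that it differs from the $q$-oscillator operator $\bA(\lam)$ of
\cite{M1} by an explicit constant matrix. The purpose of this paper is to prove
all of this by simpler means.

Both constructions descend from Baxter's work \cite{Bax72,Bax82}. Factorized
kernels were developed by Bazhanov and Stroganov \cite{BS90}, by Pasquier and
Gaudin \cite{PG92} and, for the XXX chain, by Derkachov \cite{Der99}. The
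$q$-oscillator traces are due to Bazhanov, Lukyanov and Zamolodchikov
\cite{BLZ97}. For the XXX chain the two approaches were related by Chicherin,
Derkachov, Karakhanyan and Kirschner \cite{CDKK12}, who used degenerations of
the general $R$-operator and of its Yang--Baxter equations.

The earlier proofs of commutativity known to us rest on an additional exchange
identity. In \cite{CDKK13} it is a Yang--Baxter relation for two
infinite-dimensional auxiliary spaces. In \cite{KMMO}, where the same weights
define a Markov matrix, it is the Yang--Baxter equation for symmetric tensor
representations, continued in the spins. In \cite{M2} the product
$\bQ(\lam)\bQ(\mu)$ is applied to a power of one variable, and the result is
shown to be symmetric by Sears' transformation of a balanced ${}_4\phi_3$
series. The extension to general monomials is not written out there, and it
requires an argument because $\bQ(\lam)$ is not multiplicative. The connection
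with $\bA(\lam)$ is then deduced from the $TQ$-relation for $\bA(\lam)$,
established in \cite{M1}, and the uniqueness of its solution in a nonzero
field.

We replace these steps by two observations. First, $\bQ(\lam)$ is the identity
at a point where one coefficient of the $TQ$-relation vanishes. The relation
therefore computes $\bQ(\lam)$ along a geometric progression in terms of
transfer matrices, and interpolation does the rest. Second, the ${}_3\phi_2$
series in the local weights of $\bA(\lam)$ is an average with respect to the
local weights of $\bQ(\lam)$. This makes the trace factorize directly, without
the use of any functional relation. The commutativity of $\bA(\lam)$ and its
$TQ$-relation come out as consequences. We quote only the $q$-binomial theorem,
the commutativity of the ordinary transfer matrices, and the two classical
integrals which normalize the kernels.

Several ingredients have precedents. We obtain the $TQ$-relation by Baxter's
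triangularization, applied to the generating function of \cite{CDKK13,M2}.
Reconstruction of a $Q$-operator from the transfer matrix is familiar in
separation of variables \cite{Nic10,MN18}. Here it serves to identify an
operator given in advance, and nothing is assumed about the spectrum. The local
weights form Povolotsky's $q$-Hahn distribution \cite{Pov13}, and the formula
we use for their moments is a close relative of the symmetry identity of Corwin
\cite{Cor14,Bar14}. The local factorization in Section 6 is a trigonometric
counterpart of one in \cite{CDKK12}; see also \cite{BM16} for a similar
factorization of the $R$-matrix.

Section 2 defines the transfer matrix and the operator $\bA(\lam)$. Section 3
defines $\bQ(\lam)$ on polynomials and lists the statements to be proved.
Section 4 treats the two integral representations, Section 5 the $TQ$-relation
and commutativity, and Section 6 the connection formula and the reduction to
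(half-) integer spins. We finish with a remark on the inhomogeneous chain.

\section{The XXZ chain at arbitrary spin}

Let $0<|q|<1$ and $p=q^2$. We write
\[
[x]=x-x^{-1},\qquad (x)_n=\prod_{k=0}^{n-1}(1-xp^k),\qquad
\qbin mk=\frac{(p)_m}{(p)_k(p)_{m-k}},
\]
and $(x,y,\ldots)_n=(x)_n(y)_n\cdots$. The chain has $M$ sites, labelled
modulo $M$. It depends on a weight $I\in\mathbb C$ (twice the spin), a field
$\phi\ne0$ and a spectral parameter $\lam\neq0$. We set
\begin{equation}
\zeta=q^{I/2},\qquad a=\frac{\lam^2}{\zeta^2},\qquad
b=\frac1{\lam^2\zeta^2},\qquad \nu=ab=\zeta^{-4},\qquad
c=\frac{\phi^2}{\zeta^2}.
\end{equation}

We realize the Verma module of $U_q(sl(2))$ on $\mathbb C[x]$. With
$Df(x)=f(qx)$, the $L$-operator and the transfer matrix are
\begin{equation}\label{L}
L(\lam)=\begin{pmatrix}\phi^{-1}&0\\0&\phi\end{pmatrix}
\begin{pmatrix}[\lam\zeta D^{-1}]&x[\zeta^2D^{-1}]\\
x^{-1}[D]&[\lam\zeta^{-1}D]\end{pmatrix},\qquad
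\bT(\lam)=\Tr_{\mathbb C^2}L_1(\lam)\cdots L_M(\lam),
\end{equation}
where $L_r$ acts on the variable $x_r$. The standard $RLL$-relation with the
six-vertex $R$-matrix \cite{KR83} gives, for every $I$ and $\phi$,
\begin{equation}\label{TT}
\bT(\lam)\bT(\mu)=\bT(\mu)\bT(\lam).
\end{equation}
The transfer matrix preserves the finite-dimensional space $W_l$ of homogeneous
polynomials of degree $l$ in $x_1,\ldots,x_M$. We define matrix elements in
$W_l$ by ${\bf X}\,x^{\bf j}=\sum_{\bf i}{\bf X}_{\bf i}^{\bf j}\,x^{\bf i}$,
where $x^{\bf j}=x_1^{j_1}\cdots x_M^{j_M}$, and put $\kappa=c^Mp^l$.

The $q$-oscillator operator, denoted by $\bA_+^{(I)}(\lam)$ in \cite{M1,M2},
acts in $W_l$ by
\begin{equation}\label{Adef}
\bA(\lam)_{\bf i}^{\bf j}=(1-\kappa)\sum_{n_1,\ldots,n_M\ge0}\
\prod_{r=1}^M A_{n_r,i_r}^{n_{r+1},j_r}.
\end{equation}
In the conventions of \cite{M2} the local weights are
\begin{align}
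A_{n,i}^{n',j}={}&\delta_{n'+i,n+j}\,(-1)^{i+j}\phi^{-2n}\lam^{-i}\,
q^{\frac12i(i+1)-\frac12j(j+1)+i(I+j)+n(I-i-j)}
\frac{(p)_{n'}}{(p)_n(p)_i}\nonumber\\
&\times\sum_{s=0}^ip^s\,\frac{(p^{-i},p^{-j},a)_s}{(p)_s}\,
(\nu p^s,\,p^{1+n-i+s})_{i-s}.\label{Aloc}
\end{align}
The sum (\ref{Adef}) converges for $|\kappa|>1$, as we shall see from
(\ref{Atr}), and is continued as a rational function of $\phi$.

\section{The factorized operator on polynomials}

For $0\le k\le m$ introduce the weights
\begin{equation}\label{pi}
\pi_m(k)=\qbin mk\,a^{m-k}\,\frac{(a)_k(b)_{m-k}}{(ab)_m},
\end{equation}
and define a linear map from polynomials in $y$ to polynomials in $u,v$ by
\begin{equation}\label{K}
K_\lam\,y^m=(\zeta/\lam)^m\sum_{k=0}^m\pi_m(k)\,(u/\zeta^2)^k\,v^{m-k}.
\end{equation}
The operator $\bQ(\lam)$ acts on $f(y_1,\ldots,y_M)$ by applying $K_\lam$ to
each $y_r$, with $u=\phi^2x_{r-1}$ and $v=x_r$. It is the operator
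$\bQ_f(\lam)$ of \cite{M2}. In $W_l$ it reads
\begin{equation}\label{Q}
\bQ(\lam)\,x^{\bf j}=(\zeta/\lam)^l\sum_{0\le k_r\le j_r}\
\prod_{r=1}^M c^{k_r}\pi_{j_r}(k_r)\,x_r^{h_r},\qquad
h_r=j_r-k_r+k_{r+1},
\end{equation}
and it is well defined there when $(\nu)_l\ne0$.

Each $\pi_m(k)$ is a polynomial in $\lam^2$ of degree at most $m$, and
$\pi_m(k)=\delta_{k,0}$ at $\lam=\zeta$. Hence
\begin{equation}\label{init}
\bQ(\zeta)={\bf 1},\qquad
\lam^l\bQ(\lam)\ \mbox{is a polynomial in $\lam^2$ of degree at most $l$}.
\end{equation}
We denote its leading coefficient by
$\bQ_\infty=\lim_{\lam\to\infty}\lam^{-l}\bQ(\lam)$.

\medskip
We shall prove the following statements in every sector $W_l$ with
$(\nu)_l\neq0$.
\begin{itemize}
\item[(i)] The integral operators built from the Askey--Roy kernel (\ref{J1})
and from the Watson kernel (\ref{J2}) both act as $\bQ(\lam)$.
\item[(ii)] For every $\phi$,
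\begin{equation}\label{TQ}
\bQ(\lam)\bT(\lam)=\phi^M[\lam/\zeta]^M\,\bQ(q\lam)
+\phi^{-M}[\lam\zeta]^M\,\bQ(\lam/q).
\end{equation}
\item[(iii)] For every $\phi$, the operator $\bQ(\lam)$ is a polynomial in
transfer matrices. In particular,
\begin{equation}\label{comm}
\bQ(\lam)\bQ(\mu)=\bQ(\mu)\bQ(\lam),\qquad
\bQ(\lam)\bT(\mu)=\bT(\mu)\bQ(\lam).
\end{equation}
\item[(iv)] Away from the possible poles of $\bA$, given by $(c^M)_l=0$,
\begin{equation}\label{conn}
\bA(\lam)=\bA(\zeta)\bQ(\lam)=\bQ(\lam)\bA(\zeta),\qquad
\bA(\zeta)\bQ_\infty=-\kappa(-q)^{-l}\,{\bf 1},
\end{equation}
and $\bA(\zeta)$ is given by the finite sum (\ref{Azeta}). The product formula
for $\bA(\lam)$ extends to $I\in\mathbb Z_+=\{0,1,\ldots\}$ in all sectors and
restricts to the finite-dimensional chain.
\end{itemize}

Let us collect the identities we need. The $q$-binomial theorem \cite{GR}
states that $\sum_m(z)_mt^m/(p)_m=(zt)_\infty/(t)_\infty$. Multiplying two such
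series gives the $q$-Vandermonde sum
\begin{equation}\label{V}
(xz)_m=\sum_{s=0}^m\qbin ms\,x^s\,(z)_s\,(x)_{m-s}.
\end{equation}
Reversing the order of the factors in $(p^{-m})_s$ gives
\begin{equation}\label{rev}
(p^{-m})_s=(-1)^sp^{s(s-1)/2-ms}\,(p^{m-s+1})_s,
\end{equation}
so that the coefficient of $x^m$ in (\ref{V}) can be written as
\begin{equation}\label{pow}
z^m=\sum_{s\ge0}p^s\,\frac{(p^{-m})_s}{(p)_s}\,(z)_s.
\end{equation}
The last identity is the moment formula
\begin{equation}\label{mom}
\sum_{k=0}^m\pi_m(k)\,(p^{-k})_s=\frac{(a)_s(p^{-m})_s}{(\nu)_s}.
\end{equation}
For $s=0$ it is (\ref{V}) with $x=a$, $z=b$, and for $s>m$ both sides vanish.
Otherwise only $k\ge s$ contributes, and (\ref{rev}) gives
\[
\pi_m(k)\,(p^{-k})_s=\frac{(a)_s(p^{-m})_s}{(ab)_s}\;
\pi_{m-s}(k-s)\Big|_{a\to ap^s}.
\]
Summing over $k$ and using the case $s=0$ proves (\ref{mom}).

\section{Integral representations}

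Put $\theta(z)=(z,p/z)_\infty$ and
\[
e_1=\frac1{\lam\zeta u},\quad e_2=\frac{\lam}{\zeta v},\quad
e_3=\frac u{\lam\zeta},\quad e_4=\frac{\lam v}\zeta,\qquad
N=\frac{(e_1e_3,e_1e_4,e_2e_3,e_2e_4)_\infty}{(e_1e_2e_3e_4)_\infty}.
\]
Thus $e_2e_4=a$ and $e_1e_2e_3e_4=\nu$. The two integral operators of \cite{M2}
are obtained by applying one of the following functionals to each variable
$y_r$. The first is
\begin{equation}\label{J1}
J[f]=\frac{N\,(p)_\infty}{\theta(\rho)\,\theta(\rho e_3/e_4)}
\oint\frac{dy}{2\pi\ii\,y}\,
\frac{\theta(\rho y/e_4)\,\theta(\rho e_3/y)}
{(e_1y,e_2y,e_3/y,e_4/y)_\infty}\,f(y),
\end{equation}
with $\rho=\lam v$. The second, for $0<q<1$, is
\begin{equation}\label{J2}
J[f]=\frac{N\sin\pi(\sigma_3-\sigma_4)}{e_4\,(p)_\infty\,\theta(e_3/e_4)}
\int_{-\ii\infty}^{\ii\infty}\frac{d\sigma}{2\pi\ii}\,
\frac{(py/e_3,py/e_4)_\infty}{(e_1y,e_2y)_\infty}\,
\frac{\pi y\,f(y)}{\sin\pi(\sigma_3-\sigma)\sin\pi(\sigma_4-\sigma)},
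\end{equation}
where $y=p^\sigma$, $e_3=p^{\sigma_3}$ and $e_4=p^{\sigma_4}$.\footnote{The
prefactor of (\ref{J2}) is printed with the opposite sign in \cite{M2}. The
sign used here is the one for which $J[1]=1$ becomes Barnes' first lemma as
$p\to1$.} In both cases the contour separates the poles which come from
$e_1,e_2$ from those which come from $e_3,e_4$, and the parameters are such
that the prefactor is finite and nonzero. If all $|e_i|<1$, one can take the
unit circle and the imaginary axis respectively.

The Askey--Roy integral \cite{AR86} and Watson's $q$-analogue of Barnes' first
lemma \cite{Wat10} (see \cite[Chapter 4]{GR}) state that $J[1]=1$ in
(\ref{J1}) and (\ref{J2}), with $e_1,\ldots,e_4$ and $\rho$ regarded as
independent parameters.

The rest of the argument is the same for both kernels. Inserting $(e_2y)_s$
replaces $e_2$ by $e_2p^s$ in the integrand. This only removes poles, so the
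contour stays admissible. The prefactor depends on $e_2$ only through $N$, and
therefore
\[
J[(e_2y)_s]=\frac{N}{N|_{e_2\to e_2p^s}}=\frac{(e_2e_3)_s\,(a)_s}{(\nu)_s}.
\]
Now we apply (\ref{pow}), then (\ref{mom}), and then (\ref{pow}) again:
\[
J[(e_2y)^m]=\sum_sp^s\,\frac{(e_2e_3)_s}{(p)_s}\,
\frac{(a)_s(p^{-m})_s}{(\nu)_s}
=\sum_k\pi_m(k)\sum_sp^s\,\frac{(e_2e_3)_s}{(p)_s}\,(p^{-k})_s
=\sum_k\pi_m(k)\,(e_2e_3)^k.
\]
Dividing by $e_2^m$ we get $J[y^m]=K_\lam y^m$. This proves (i).

\section{$TQ$-relation and commutativity}

By continuity in $\zeta$ it is enough to prove (\ref{TQ}) when $(\nu)_m\ne0$
for all $m$. Consider the power series
\[
B_\alpha(z)=\sum_{m\ge0}\frac{(\alpha^{-2})_m}{(p)_m}(-q\alpha z)^m
=\frac{(-qz/\alpha)_\infty}{(-q\alpha z)_\infty}.
\]
The product form shows that
\begin{equation}\label{B}
B_\alpha(q^{\pm1}z)=(1+\alpha^{\pm1}z)B_{\alpha/q}(z),\qquad
B_{q\alpha}(z)=(1+\alpha z)(1+z/\alpha)B_{\alpha/q}(z).
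\end{equation}
From now on $\alpha=\zeta/\lam$ and $\beta=\zeta\lam$. The series
$B=B_{\zeta^2}(ty)$ is a generating function for all powers of $y$. With $U=tu$
and $V=tv$, the definition (\ref{K}) says that
\begin{equation}\label{F}
K_\lam B=F_\lam,\qquad F_\lam=B_\alpha(U)B_\beta(V).
\end{equation}

Let $L$ act on the variable $y$, and let $D_t$ be the shift $t\to qt$. We have
$DB=D_tB$, and (\ref{B}) gives $[D]B=ty\,[\zeta^2D^{-1}]B$. So the action of
$L$ on $B$ can be transferred to the variable $t$, where it commutes with
$K_\lam$:
\[
K_\lam\,L(\lam)B=\begin{pmatrix}\phi^{-1}&0\\0&\phi\end{pmatrix}{\cal M},
\qquad
{\cal M}=\begin{pmatrix}[\beta D_t^{-1}]&t^{-1}[D_t]\\
t\,[\alpha\beta D_t^{-1}]&[\alpha^{-1}D_t]\end{pmatrix}F_\lam.
\]
By (\ref{B}), $D_t^{\pm1}F_\lam=(1+\alpha^{\pm1}U)(1+\beta^{\pm1}V)\,G$, where
$G=B_{\alpha/q}(U)B_{\beta/q}(V)$. Hence
\[
{\cal M}=G\begin{pmatrix}
[\beta]+[\beta/\alpha]U-[\alpha]UV&
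t^{-1}\big([\alpha]U+[\beta]V+[\alpha\beta]UV\big)\\[2pt]
t\big([\alpha\beta]+[\beta]U+[\alpha]V\big)&
-[\alpha]+[\beta/\alpha]V+[\beta]UV\end{pmatrix}.
\]
Using $[\alpha\beta]+[\beta/\alpha]=[\beta](\alpha+\alpha^{-1})$, the same
identity with $\alpha\leftrightarrow\beta$, and the second formula in
(\ref{B}), we find
\begin{align*}
(1,\,u)\,{\cal M}&=[\beta](1+\alpha U)(1+U/\alpha)\,G\;(1,\,v)
=[\lam\zeta]\,F_{\lam/q}\;(1,\,v),\\
{\cal M}_{22}-v{\cal M}_{21}&=-[\alpha](1+\beta V)(1+V/\beta)\,G
=[\lam/\zeta]\,F_{q\lam}.
\end{align*}
At the site $r$ we have $u=\phi^2x_{r-1}$ and $v=x_r$, and these relations
become
\begin{equation}\label{tri}
\begin{pmatrix}1&x_{r-1}\\0&1\end{pmatrix}
\big(K_\lam\,L(\lam)B\big)
\begin{pmatrix}1&x_r\\0&1\end{pmatrix}^{-1}
=\begin{pmatrix}\phi^{-1}[\lam\zeta]F_{\lam/q}&0\\
{*}&\phi\,[\lam/\zeta]F_{q\lam}\end{pmatrix}.
\end{equation}
Multiply (\ref{tri}) over $r=1,\ldots,M$, with an independent parameter $t_r$
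at each site, and take the trace. The outer matrices cancel, and we obtain
(\ref{TQ}) applied to $\prod_rB_{\zeta^2}(t_ry_r)$. Expanding in the $t_r$
proves (ii).

\medskip
Commutativity now follows without further calculation. Let ${\cal T}$ be the
algebra with unit generated by the transfer matrices in $W_l$. It is
commutative by (\ref{TT}). At the points $\lam_n=\zeta q^{-n}$ the relation
(\ref{TQ}) reads
\begin{equation}\label{rec}
\phi^{-M}[\zeta^2q^{-n}]^M\,\bQ(\lam_{n+1})
=\bQ(\lam_n)\bT(\lam_n)-\phi^M[q^{-n}]^M\,\bQ(\lam_{n-1}).
\end{equation}
The last term vanishes for $n=0$, and $\bQ(\lam_0)={\bf 1}$. The coefficient on
the left is nonzero for $0\le n<l$, because $(\nu)_l\ne0$. By induction,
$\bQ(\lam_0),\ldots,\bQ(\lam_l)$ lie in ${\cal T}$. The numbers
$\lam_0^2,\ldots,\lam_l^2$ are distinct, so by (\ref{init}) and Lagrange
interpolation every $\bQ(\lam)$ is a linear combination of these $l+1$
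operators. Thus $\bQ(\lam)\in{\cal T}$, which proves (iii).

\section{Connection with the $q$-oscillator operator}

We first simplify (\ref{Aloc}). Applying (\ref{rev}) to $(p^{-i})_s$ and to
$(p^{-n})_{i-s}$, we see that the sum over $s$ equals
$(-1)^ip^{ni-i(i-1)/2}(\nu)_i\,S_n(i,j)$, where
\begin{equation}\label{S}
S_n(i,j)=\sum_{s=0}^i\qbin is\,p^{-ns}\,(p^{-n})_{i-s}\,
\frac{(a)_s(p^{-j})_s}{(\nu)_s}.
\end{equation}
Since $n'=n+j-i$, the powers of $q$ which do not involve $I$ add up to
$i+\frac12n(n+1)-\frac12n'(n'+1)$. Therefore
\begin{equation}\label{Aloc2}
A_{n,i}^{n',j}=\delta_{n'+i,n+j}\,\frac{g_{n'}}{g_n}
\Big(-\frac{q\zeta^2}\lam\Big)^i\frac{(\nu)_i}{(p)_i}\,c^{-n}S_n(i,j),\qquad
g_n=(-1)^nq^{-n(n+1)/2}(p)_n.
\end{equation}
The factors $g_n$ cancel around the chain, and we are left with
\begin{equation}\label{Atr}
\bA(\lam)_{\bf i}^{\bf j}=C_{\bf i}\,(\zeta/\lam)^l\sum_{{\bf n}\ge0}\
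\prod_{r=1}^M\delta_{n_{r+1}+i_r,n_r+j_r}\,c^{-n_r}S_{n_r}(i_r,j_r),
\end{equation}
where $C_{\bf i}=(1-\kappa)(-q\zeta)^l\prod_r(\nu)_{i_r}/(p)_{i_r}$. Only $n_1$
is free in this sum, and $S_n(i,j)$ is a polynomial of degree at most $i$ in
$p^{-n}$. So the sum converges absolutely for $|\kappa|>1$. We work in this
region and then continue in $\phi$.

The last fraction in (\ref{S}) is the moment (\ref{mom}). Substituting it and
summing over $s$ by (\ref{V}), with $x=p^{-n}$ and $z=p^{-k}$, we get
\begin{equation}\label{avg}
S_n(i,j)=\sum_{k=0}^j\pi_j(k)\,(p^{-n-k})_i.
\end{equation}
In particular $S_n(i,j)=(p^{-n})_i$ at $\lam=\zeta$. Insert (\ref{avg}) into
(\ref{Atr}) and change the variables to $m_r=n_r+k_r$. With $h_r$ as in
(\ref{Q}), the result is
\begin{equation}\label{shift}
\bA(\lam)_{\bf i}^{\bf j}=\sum_{0\le k_r\le j_r}
\bigg\{C_{\bf i}\sum_{{\bf m}\ge{\bf k}}\ \prod_r
\delta_{m_{r+1}+i_r,m_r+h_r}\,c^{-m_r}(p^{-m_r})_{i_r}\bigg\}\,
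(\zeta/\lam)^l\prod_rc^{k_r}\pi_{j_r}(k_r).
\end{equation}
The range ${\bf m}\ge{\bf k}$ can be enlarged to ${\bf m}\ge0$. Indeed, a
nonzero term with ${\bf m}\ge0$ has $m_r\ge i_r$ for all $r$, and then
$m_{r+1}=m_r-i_r+h_r\ge h_r\ge k_{r+1}$. The expression in braces is therefore
$\bA(\zeta)_{\bf i}^{\bf h}$. Comparing with (\ref{Q}), we obtain
\begin{equation}\label{AQ}
\bA(\lam)=\bA(\zeta)\bQ(\lam).
\end{equation}

Next let $\lam\to\infty$. By (\ref{S}), the degree of $S_n(i,j)$ in $a$ is at
most $\min(i,j)$, and the coefficient of $a^i$ in $S_n(i,i)$ is
$p^{-(n+1)i}(p)_i/(\nu)_i$. So only the diagonal elements in (\ref{Atr}) reach
the order $\lam^l$, and each has the leading coefficient
\[
(1-\kappa)(-q)^{-l}\sum_{n\ge0}\kappa^{-n}=-\kappa(-q)^{-l}.
\]
Together with (\ref{AQ}) this gives the last equation in (\ref{conn}). The
inverse of a matrix is a polynomial in that matrix, and
$\bQ_\infty\in{\cal T}$. Hence $\bA(\zeta)\in{\cal T}$, and (\ref{conn}) is
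proved. We also see that $\bA(\lam)$ lies in ${\cal T}$ and satisfies
(\ref{TQ}).

It remains to evaluate $\bA(\zeta)$. The constraints in (\ref{Atr}) give
$n_r=n-d_r$, where $n=n_1$ and $d_r=\sum_{s<r}(i_s-j_s)$. We may sum over all
$n\ge0$: if $n_{r+1}$ is the first negative index, then $0\le n_r<i_r$ and the
factor $(p^{-n_r})_{i_r}$ vanishes. Define the coefficients $f_s$ by
\[
\prod_{r=2}^M(zp^{1+d_r})_{i_r}=\sum_{s=0}^{l-i_1}f_s\,z^s.
\]
At $z=p^{-n-1}$ this is the product of the factors $(p^{-n_r})_{i_r}$ with
$r\ge2$. The sum over $n$ is then done with
\[
\sum_{n\ge0}(p^{-n})_i\,w^{-n}=-\frac{w\,(p)_i}{(w)_{i+1}},\qquad w=c^Mp^s,
\]
which follows from the geometric series by induction on $i$, since
$(p^{-n})_{i+1}=(1-p^{i-n})(p^{-n})_i$. We arrive at the formula of \cite{M2},
\begin{equation}\label{Azeta}
\bA(\zeta)_{\bf i}^{\bf j}=-\,C_{\bf i}\,c^{M+d_1+\cdots+d_M}
\sum_{s=0}^{l-i_1}\frac{(p)_{i_1}\,f_s}{(c^Mp^s)_{i_1+1}}.
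\end{equation}
Its denominators divide $(c^M)_{l+1}=(c^M)_l(1-\kappa)$, and $C_{\bf i}$
contains the factor $1-\kappa$. So it is regular when $(c^M)_l\ne0$.

\medskip
Finally, let $I$ approach a point of $\mathbb Z_+$. The weights (\ref{Aloc})
are regular in $\zeta$. The denominators $\prod_r(\nu)_{j_r}$ in the columns of
$\bQ(\lam)$ cancel against the same factors in the rows of (\ref{Azeta}). The
formula $\bA(\lam)=\bQ(\lam)\bA(\zeta)$ therefore has a termwise limit in every
sector. The $TQ$-relation and the commutation relations for $\bA(\lam)$ persist
by continuity.

For such $I$, polynomials of degree at most $I$ in each variable form the
finite-dimensional quantum space. They are preserved by $\bT(\lam)$. They are
also preserved by $\bA(\lam)$, because for $j\le I<i$ each term of (\ref{Aloc})
contains a vanishing factor: $(p^{-j})_s$ if $s>j$, and $(\nu p^s)_{i-s}$ if
$s\le j$. This completes the proof of (iv).

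As in \cite{M2}, the second operator $\bA_-(\lam)$ of the finite-dimensional
chain is obtained by replacing $i,j,\phi$ with $I-i,I-j,\phi^{-1}$ in the local
weights. If $R$ is the reflection $x_r^i\mapsto x_r^{I-i}$ at all sites, then
$\bA_-(\lam)=-\kappa\,R\,\bA(\lam)|_{\phi\to1/\phi}\,R$ in $W_l$, so the
formulas above give its matrix elements too. By (\ref{L}), conjugation by $R$
acts on $L$ as $\phi\to\phi^{-1}$ combined with the exchange of the two
auxiliary states. Hence $\bA_-(\lam)$ commutes with $\bT(\mu)$ and satisfies
(\ref{TQ}) with $\phi$ inverted on the right-hand side.

\section{Conclusion}

We have derived the results of \cite{M2} from two local formulas. The
triangular form (\ref{tri}) gives the $TQ$-relation, and the recursion
(\ref{rec}) turns it into commutativity. The moment formula (\ref{mom}) gives
both the polynomial action of the integral operators and the factorization of
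the $q$-oscillator trace.

The derivation of (\ref{shift}) does not use the equality of the spectral
parameters at different sites. If the site $r$ carries its own parameter
$\mu_r$ in both (\ref{Aloc}) and (\ref{K}), the factor $(\zeta/\lam)^l$ becomes
$\prod_r(\zeta/\mu_r)^{i_r}$ in (\ref{Atr}) and $\prod_r(\zeta/\mu_r)^{j_r}$ in
(\ref{Q}). The same change of variables then gives
\[
\bA(\mu_1,\ldots,\mu_M)_{\bf i}^{\bf j}=\prod_{r=1}^M\mu_r^{\,j_r-i_r}\,
\big[\bA(\zeta)\,\bQ(\mu_1,\ldots,\mu_M)\big]_{\bf i}^{\bf j},
\]
with the homogeneous matrix (\ref{Azeta}). Up to a diagonal similarity
transformation, the constant factor is thus independent of the inhomogeneities,
in agreement with the calculations on small lattices reported in \cite{M2}. The
problem raised there of an integral form of $\bA_-(\lam)$ for complex spin is
not addressed by our argument.

\begin{thebibliography}{99}

\bibitem{M2} V.~V.~Mangazeev, $Q$-operators in the six-vertex model,
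Nucl. Phys. B 886 (2014) 166, arXiv:1406.0662.

\bibitem{M1} V.~V.~Mangazeev, On the Yang--Baxter equation for the six-vertex
model, Nucl. Phys. B 882 (2014) 70, arXiv:1401.6494.

\bibitem{Bax72} R.~J.~Baxter, Partition function of the eight-vertex lattice
model, Ann. Phys. 70 (1972) 193.

\bibitem{Bax82} R.~J.~Baxter, {\it Exactly Solved Models in Statistical
Mechanics}, Academic Press, 1982.

\bibitem{BS90} V.~V.~Bazhanov and Yu.~G.~Stroganov, Chiral Potts model as a
descendant of the six-vertex model, J. Stat. Phys. 59 (1990) 799.

\bibitem{PG92} V.~Pasquier and M.~Gaudin, The periodic Toda chain and a matrix
generalization of the Bessel function recursion relations,
J. Phys. A 25 (1992) 5243.

\bibitem{Der99} S.~E.~Derkachov, Baxter's $Q$-operator for the homogeneous XXX
spin chain, J. Phys. A 32 (1999) 5299, arXiv:solv-int/9902015.

\bibitem{BLZ97} V.~V.~Bazhanov, S.~L.~Lukyanov and A.~B.~Zamolodchikov,
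Integrable structure of conformal field theory II. $Q$-operator and DDV
equation, Commun. Math. Phys. 190 (1997) 247.

\bibitem{CDKK12} D.~Chicherin, S.~Derkachov, D.~Karakhanyan and R.~Kirschner,
Baxter operators for arbitrary spin II, Nucl. Phys. B 854 (2012) 433,
arXiv:1107.0643.

\bibitem{CDKK13} D.~Chicherin, S.~Derkachov, D.~Karakhanyan and R.~Kirschner,
Baxter operators with deformed symmetry, Nucl. Phys. B 868 (2013) 652,
arXiv:1211.2965.

\bibitem{KMMO} A.~Kuniba, V.~V.~Mangazeev, S.~Maruyama and M.~Okado, Stochastic
$R$ matrix for $U_q(A^{(1)}_n)$, Nucl. Phys. B 913 (2016) 248,
arXiv:1604.08304.

\bibitem{Nic10} G.~Niccoli, Reconstruction of Baxter $Q$-operator from Sklyanin
SOV for cyclic representations of integrable quantum models, arXiv:1001.0035.

\bibitem{MN18} J.~M.~Maillet and G.~Niccoli, Complete spectrum of quantum
integrable lattice models associated to $Y(gl(n))$ by separation of variables,
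arXiv:1810.11885.

\bibitem{Pov13} A.~M.~Povolotsky, On the integrability of zero-range chipping
models with factorized steady states, J. Phys. A 46 (2013) 465205.

\bibitem{Cor14} I.~Corwin, The $q$-Hahn Boson process and $q$-Hahn TASEP,
Int. Math. Res. Not. (2015) 5577.

\bibitem{Bar14} G.~Barraquand, A short proof of a symmetry identity for the
$q$-Hahn distribution, Electron. Commun. Probab. 19 (2014), no.~50,
arXiv:1404.4265.

\bibitem{BM16} G.~Bosnjak and V.~V.~Mangazeev, Construction of $R$-matrices for
symmetric tensor representations related to $U_q(\widehat{sl_n})$,
J. Phys. A 49 (2016) 495204.

\bibitem{KR83} P.~P.~Kulish and N.~Yu.~Reshetikhin, Quantum linear problem for
the sine-Gordon equation and higher representations,
J. Sov. Math. 23 (1983) 2435.

\bibitem{GR} G.~Gasper and M.~Rahman, {\it Basic Hypergeometric Series},
2nd ed., Cambridge University Press, 2004.

\bibitem{AR86} R.~Askey and R.~Roy, More $q$-beta integrals,
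Rocky Mountain J. Math. 16 (1986) 365.

\bibitem{Wat10} G.~N.~Watson, The continuations of functions defined by
generalised hypergeometric series, Trans. Camb. Phil. Soc. 21 (1910) 281.

\end{thebibliography}
\end{document}
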